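\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbf r}
\newcommand{\ee}{\mathsf e}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sharp and uniform stability of rotating states]{Sharp and Uniform Stability of Rotating States for Self-Propelled Swarms of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
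We study $n$ self-propelled particles in the plane that are attracted linearly to their center of mass. Kolon, Medynets, and Popovici proved that the rotating states of this system are stable for each fixed $n$. We determine the dependence on $n$ and treat the kinetic limit. The optimal $\delta$ in the $\epsilon$-$\delta$ statement is of order $\epsilon/\sqrt n$, and the radius within which all solutions converge is of order $1/\sqrt n$. In contrast, the set of all rotating states is stable in the Wasserstein distance uniformly in $n$, and almost every solution in a neighborhood of size independent of $n$ converges exponentially. For the kinetic equation, every bounded density near a rotating state converges exponentially to a rotating state. The phases may have any distribution, and both directions of rotation may be present. The proofs use a Lyapunov function built from the potential of the conformal barycenter.
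\end{abstract}

\maketitle

\section{Introduction}

Milling, in which the members of a group circle a common center, is one of the basic patterns produced by models of self-propelled particles \cite{ABCB,CDP}. This paper concerns the planar model with quadratic attraction,
\[
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-\frac{\mathrm A^2}{n}\sum_{m=1}^n(r_k-r_m),\qquad r_k\in\mathbb C,\quad \mathrm A>0 .
\]
Since swarms are large, one wants stability estimates that do not deteriorate with $n$, or else the exact rate at which they do.

We multiply time and length by $\mathrm A$ and put $a=1/\mathrm A$. To treat all sizes together, we label the agents by the points of a probability space $\Omega$, and write $\av{\cdot}$ for the mean and $\|\cdot\|$ for the $L^2$ norm. The model becomes
\begin{equation}\label{model}
\ddot r=a(1-|\dot r|^2)\dot r-(r-R),\qquad R=\av r .
\end{equation}
For $n$ agents, $\Omega=\{1,\dots,n\}$ with the uniform measure. Put $\rr=(r,\dot r)$. Initial data are always bounded, so (\ref{model}) is an ordinary differential equation in $L^\infty(\Omega)$, and its solutions are global because $\frac d{dt}|\rr|^2\le C(|\rr|^2+|R|^2)$. The law $f_t$ of $\rr(t)$ depends only on $f_0$ and solves the kinetic equation (see \cite{CCR})
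\[
\partial_tf+v\cdot\nabla_rf+\nabla_v\cdot\big([a(1-|v|^2)v-(r-R)]f\big)=0 .
\]

\begin{definition}
A \emph{rotating state} is a solution $r^*(t)=R^*+e^{i\sigma^*t}u^*$, where $R^*\in\mathbb C$, $\sigma^*:\Omega\to\{\pm1\}$, $|u^*|=1$, and $u^*$ has zero integral over each of the sets $\{\sigma^*=\pm1\}$. It is \emph{single} if $\sigma^*\equiv1$. We denote by $\M$ the set of laws of $\rr^*(0)$, for all rotating states on all probability spaces.
\end{definition}

Kolon, Medynets, and Popovici \cite[Theorem 1.2]{KMP} proved that, for fixed $n$, every single rotating state is stable and nearby solutions converge to a rotating state. The convergence is exponential for odd $n$, and can be as slow as $1/\sqrt t$ for even $n$. Their proof uses center manifolds in $\mathbb R^{4n}$ and compactness, and gives no information on the size of the neighborhood. Our first theorem determines that size.

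Throughout, $c$ and $C$ denote positive constants that \emph{depend only on $a$}. Let $\delta_n(\epsilon)$ be the supremum of the $\delta$ such that, for every rotating state of $n$ agents, $\max_k|\rr_k(0)-\rr_k^*(0)|<\delta$ implies $\max_k|\rr_k(t)-\rr^*_k(t)|<\epsilon$ for all $t\ge0$.

\begin{theorem}\label{ThmFinite}
Consider $n\ge2$ agents.
\begin{enumerate}
\item If $r^*$ is a rotating state and $\delta=\|\rr(0)-\rr^*(0)\|\le c/\sqrt n$, then there is a rotating state $r^\infty$ such that, for all $t\ge0$,
\[
\|\rr(t)-\rr^*(t)\|\le C\delta,\qquad \|\rr(t)-\rr^\infty(t)\|\le\frac{C\delta}{\sqrt{1+\delta^2t}} .
\]
\item For $0<\epsilon\le1$ we have $c\,\epsilon/\sqrt n\le\delta_n(\epsilon)\le C\epsilon/\sqrt n$.
\item For every large $n$, some solution with $\max_k|\rr_k(0)-\rr^*_k(0)|\le C/\sqrt n$ for a rotating state $r^*$ converges to no rotating state.
\end{enumerate}
The examples in (2) and (3) use single rotating states.
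\end{theorem}

Thus the theorem of \cite{KMP} is not uniform in $n$. The following version is. Here $W_2$ is the quadratic Wasserstein distance.

\begin{theorem}\label{ThmUniform}
\begin{enumerate}
\item For every $\epsilon>0$ there is $\delta>0$, depending only on $\epsilon$ and $a$, such that $W_2(f_0,\M)<\delta$ implies $W_2(f_t,\M)<\epsilon$ for all $t\ge0$.
\item There is $\delta_0=\delta_0(a)>0$ such that, for every $n$ and every rotating state $r^*$, Lebesgue almost every initial condition with $\max_k|\rr_k(0)-\rr_k^*(0)|<\delta_0$ converges exponentially to a rotating state.
\end{enumerate}
\end{theorem}

Part (1) covers finite and infinite swarms, and allows a small fraction of the agents to start far from the circle. For densities we again obtain convergence and the stability of each individual state.

\begin{theorem}\label{ThmKinetic}
There is $\delta_0=\delta_0(a)>0$ with the following properties. Let $r^*$ be a rotating state and $\delta=\|\rr(0)-\rr^*(0)\|\le\delta_0$.
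\begin{enumerate}
\item If $f_0$ is absolutely continuous, then $W_2(f_t,\M)\to0$.
\item If $f_0$ has a density bounded by some $M$, then $\|\rr(t)-\rr^\infty(t)\|\to0$ exponentially for a rotating state $r^\infty$. If also $\delta^2\log M\le1$, then
\[
\|\rr(t)-\rr^*(t)\|\le C\delta\sqrt{\log M}\qquad\text{for all }t\ge0 .
\]
\item The scale $\delta^2\log M$ is sharp: there are a single rotating state, with law $f^*_t$, and densities with $\delta\to0$ and $\delta^2\log M\le C$, for which $\sup_tW_2(f_t,f^*_t)\ge1$.
\end{enumerate}
\end{theorem}

Taking for $\Omega$ an optimal coupling makes $\delta$ equal to $W_2(f_0,f_0^*)$. The exponential rates in the last two theorems depend on the solution. We do not quantify $\delta$ in Theorem \ref{ThmUniform}(1) or the dependence on $a$, and the method is specific to the plane.

For the same model and fixed $n$, the stability of translating states is proved in \cite{Pop}, and cohesiveness in \cite{MP}. For other potentials, \cite{ABCB} studies the linear stability of equally spaced rings and \cite{CHM} the nonlinear stability of flocks. Double mills, which contain both directions of rotation, are studied as kinetic solutions in \cite{CDP}.

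The potential of Section \ref{SecPotential} defines the conformal barycenter of Douady and Earle \cite{DE}. For sinusoidally coupled phase oscillators, which move by M\"obius maps \cite{MMS}, it is the Lyapunov function of Watanabe and Strogatz \cite{WS}, as shown in \cite{CEM}. The phases in (\ref{model}) move by M\"obius maps only to first order, and the error is as large as the dissipation. Our main observation is that the potential is insensitive to this error, uniformly up to degenerate configurations.

\subsection{Outline of the paper}
Section \ref{SecCoord} attaches a phase to each agent. Section \ref{SecPotential} studies the potential of a phase distribution, and Section \ref{SecLyap} turns it into a Lyapunov function for the swarm. Sections \ref{SecFinite}, \ref{SecUniform}, and \ref{SecKinetic} prove the three theorems.

\section{Change of Coordinates near the Limit Cycles}\label{SecCoord}

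\subsection*{Notation}
We write $u\cdot p=\re(u\bar p)$. Constants in $O(\cdot)$ depend only on $a$, while $c'$ and $C'$ may depend on the solution. Three small constants $\epsilon_1\gg\epsilon_0\gg\delta_0$ are chosen in this order and depend only on $a$.

\medskip
Put $x=r-R$, $v=\dot r$, $z=(x,v)$, and $V=\av v$. Each agent solves
\begin{equation}\label{single}
\dot x=v-V,\qquad \dot v=-x+a\rho v,\qquad \rho=1-|v|^2 .
\end{equation}
We first regard $V$ as a given continuous function with $|V|\le\epsilon_0$. Two solutions satisfy
\begin{equation}\label{monotone}
\tfrac d{dt}|z-z'|^2=a(\rho+\rho')|v-v'|^2-a(\rho-\rho')^2\le a(\rho+\rho')|v-v'|^2 .
\end{equation}
The mean of (\ref{monotone}) also holds for two different swarms, because $\av x=\av{x'}=0$.

The function $\Psi=\frac12|z|^2+x\cdot v/\sqrt{1+|x|^2}$ satisfies $\dot\Psi\le C-\frac12|x|-\frac a2|v|^4$. Hence a large sublevel set $\B$ of $\Psi$ is forward invariant, $|z(t)|\le C(1+|z(0)|)$, and the time $T_\B$ of entrance into $\B$ satisfies
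\begin{equation}\label{absorb}
T_\B\le C|z(0)|,\qquad \int_0^{T_\B}(|z|+|v|^2)\,dt\le C|z(0)|^2 .
\end{equation}

Near the circle $\Gamma_\sigma=\{(u,i\sigma u):|u|=1\}$, $\sigma=\pm1$, we use the coordinates $u=e^{i\phi}$ and $y=(\xi,w)\in\mathbb R\times\mathbb C=\mathbb R^3$ defined by
\[
x=u(1+\xi+w),\qquad v=i\sigma u(1+\xi-w).
\]
Let $W=V\bar u$, and let $\varrho=-2(\xi-\re w)$ be the linear part of $\rho$. Up to smooth functions of $(y,W)$ that vanish to second order at the origin, (\ref{single}) reads
\begin{equation}\label{coords}
\dot\phi=\sigma-\tfrac12\im W,\qquad \dot\xi=\tfrac a2\varrho-\tfrac12\re W,\qquad \dot w=-2i\sigma w-\tfrac a2\varrho-\tfrac12W .
\end{equation}
We abbreviate the last two equations as $\dot y=By-\frac12JW$. Then
\begin{equation}\label{passive}
2y\cdot(By-\tfrac12JW)=-\tfrac a2\varrho^2-V\cdot\big(u(\xi+w)\big).
\end{equation}
The characteristic polynomial of $B$ is $X^3+2aX^2+4X+4a$, which is Hurwitz (it also appears in \cite{KMP}). Fix $\lambda>0$ and a Euclidean norm $|\cdot|_*$ in which $e^{tB}$ contracts at rate $2\lambda$. Define
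\[
\T_\sigma=\{|y|_*\le\epsilon_1\},\qquad \nu(t)=\int_0^te^{-\lambda(t-s)}|V(s)|\,ds .
\]
The next lemma is a form of the classical construction of an asymptotic phase \cite{Fen}.

\begin{lemma}\label{LemShadow}
\begin{enumerate}
\item The tube $\T_\sigma$ is forward invariant. A circle $\{y=\mathrm{const}\}\subset\T_\sigma$ at time $t_0$ remains a graph over $\phi$, and $|\log(\partial\phi(t)/\partial\phi(t_0))|\le\lambda(t-t_0)/4$ along it.
\item The solutions starting on $\Gamma_\sigma$ at time $0$ fill a graph $y=h(t,\phi)$ with $|h|+|\partial_\phi h|\le C\nu$. On this graph
\begin{equation}\label{phase}
\dot\phi=\sigma-\tfrac12\im(Ve^{-i\phi})+E(t,\phi),\qquad \|E(t,\cdot)\|_{C^1}\le C(\nu^2+|V|^2).
\end{equation}
\item If $z(t_0)\in\T_\sigma$, there is a unique solution $\hat z$ with $\hat z(0)\in\Gamma_\sigma$, the \emph{shadow} of $z$, such that for $t\ge t_0$
\[
|z(t)-\hat z(t)|\le Ce^{-\lambda(t-t_0)}|y(t_0)-h(t_0,\phi(t_0))| .
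\]
\end{enumerate}
\end{lemma}

\begin{proof}
In $\T_\sigma$ we have $\frac d{dt}|y|_*\le-\lambda|y|_*+C|V|$. The $\phi$-derivative of the vector field is $O(|V|)$, and its $y$-derivative is $(0,B)+O(\epsilon_1)$. Hence the slope $\zeta$ of a transported curve satisfies $\frac d{dt}|\zeta|_*\le-\lambda|\zeta|_*+C|V|$ while $|\zeta|\le1$, and $\phi$ is stretched at rate $O(\epsilon_1)$. This gives (1) and (2).

The difference $d=y-h(t,\phi)$ satisfies $\dot d=Bd+O(\epsilon_1|d|)$, so it decays at rate $\lambda$. Moreover, $\phi$ solves (\ref{phase}) up to an error $O(|d|)$. Let $\phi_\tau$ be the exact solution of (\ref{phase}) with $\phi_\tau(\tau)=\phi(\tau)$. By (1), $|\partial_\tau\phi_\tau(t)|\le Ce^{\lambda|\tau-t|/4}|d(\tau)|$. So $\phi_\tau$ converges as $\tau\to\infty$, and the limit is the phase of the shadow. Uniqueness follows from (1).
\end{proof}

\subsection*{The shadow of a swarm}
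Let $r$ solve (\ref{model}), with $\delta=\|\rr(0)-\rr^*(0)\|\le\delta_0$. Then $\|z(0)-z^*(0)\|\le\delta$. Let $[0,t^*]$ be the maximal interval on which $|V|\le\epsilon_0$. If $t^*<\infty$, we freeze $V$ at time $t^*$ and continue each agent by (\ref{single}).

An agent that ever enters a tube is given its shadow $\hat z$. For any other agent, $\hat z$ is the solution of (\ref{single}) starting at $z^*(0)$. If $|z(0)-z^*(0)|\le c$, then $z(0)\in\T_{\sigma^*}$ and
\begin{equation}\label{inlier}
|z(t)-\hat z(t)|\le Ce^{-\lambda t}|z(0)-z^*(0)| .
\end{equation}
The remaining agents, called \emph{outliers}, have mass at most $C\delta^2$. For them $|z-\hat z|\le C(1+|z(0)|)\le C|z(0)-z^*(0)|$. Consequently
\[
\ee(t):=\av{|z-\hat z|}\le\|z-\hat z\|\le C\delta .
\]

From now on, $\sigma$, $u$, and $y$ are the sign and the coordinates of the shadow. The agents of sign $\sigma$ form a \emph{class} of mass $m_\sigma$, and $\av\cdot_\sigma$ is the integral over it. Let $\mu^\sigma_t$ be the distribution of $u(t)$ over this class. Define
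\[
U_\sigma=\av u_\sigma,\quad q_\sigma=\av{u^2}_\sigma,\quad P_\sigma=\av{uy}_\sigma\in\mathbb C^3,\quad \Xi=(U_\pm,P_\pm).
\]
The means $\hat X=\av{\hat x}$ and $\hat V=\av{\hat v}$ are linear functions of $\Xi$. Put $N=|\hat V|+\nu$. For $t\le t^*$ we have $|\hat X|\le\ee$ and $|\hat V-V|\le\ee$. Also $\hat X=U_++U_-+O(\nu)$ and $\hat V=i(U_+-U_-)+O(\nu)$. Therefore
\begin{equation}\label{sizes}
|\Xi|+|V|+|y|\le C(N+\ee)\le C\epsilon_0 .
\end{equation}

\section{A Potential for the Phase Distribution}\label{SecPotential}

Let $\mu$ be a measure of mass $m\le2$ on the unit circle, and let $U=\int u\,d\mu$. For a unit vector $p$, let $\vartheta\in[-\pi,\pi]$ be the angle from $p$ to $u$. For $\beta\in\mathbb R$ set
\[
Z_\beta=\cosh\beta-\sinh\beta\cos\vartheta=e^\beta\sin^2\tfrac\vartheta2+e^{-\beta}\cos^2\tfrac\vartheta2 ,
\]
\[
K(\beta,p)=-\int\log Z_\beta\,d\mu,\qquad \K(\mu)=\sup_{\beta,p}K(\beta,p)\in[0,\infty].
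\]
Note that $1/Z_\beta=(1-|\zeta|^2)/|u-\zeta|^2$ is the Poisson kernel at $\zeta=p\tanh(\beta/2)$, that $K(-\beta,-p)=K(\beta,p)$, and that
\begin{equation}\label{dK}
\partial_\beta K=U\cdot p-\int\frac{\sinh\beta\,\sin^2\vartheta}{Z_\beta}\,d\mu .
\end{equation}
If some atom has mass greater than $m/2$, then $\K=\infty$. We call $\mu$ \emph{spread} if all atoms have mass less than $m/2$. In that case $K\to-\infty$ as $\beta\to\infty$, uniformly in $p$, because $Z_\beta\ge e^{-\beta}$ everywhere and $Z_\beta\ge c'e^\beta$ outside a short arc about $p$.

In the next three lemmas, $\mu_t$ is transported by (\ref{phase}), and for $s\le t$ we write $I=\int_s^t(\|E\|_{C^1}+|V||U|)$.

\begin{lemma}\label{LemEvol}
$\displaystyle\K(\mu_t)\le\K(\mu_s)+\int_s^t\Big(-\tfrac12V\cdot U+C|U|^{1/2}\|E\|_{C^1}\Big)$.
\end{lemma}

\begin{proof}
Suppose first that $\mu_s$ is spread. Then the maximizers stay locally in a compact set, so $\K(\mu_t)$ is locally Lipschitz. Its derivative equals, almost everywhere, $\partial_tK$ at a maximizer $(\beta,p)$ with $\beta\ge0$. Since $\nabla_\zeta K=0$ there, we may let $\zeta$ move in any way while differentiating.

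Without $E$, equation (\ref{phase}) is $\dot u=i\sigma u-\frac14(V-\bar Vu^2)$. Let $\zeta$ move by the same equation. Then
\begin{equation}\label{mobius}
\tfrac d{dt}\log|u-\zeta|^2=\tfrac12V\cdot(u+\zeta),\qquad \tfrac d{dt}\log(1-|\zeta|^2)=\tfrac12V\cdot\zeta ,
\end{equation}
so this part contributes $-\frac12V\cdot U$.

For the remaining part, rotate $p$ with speed $E(t,\arg p)$. The contribution is at most
\[
\|E\|_{C^1}\int\frac{\sinh\beta\,|\vartheta\sin\vartheta|}{Z_\beta}\,d\mu .
\]
By (\ref{dK}), $\int\sinh\beta\sin^2\vartheta/Z_\beta\,d\mu\le|U|$. Also $\vartheta^2\sinh\beta/Z_\beta\le\vartheta^2/(1-\cos\vartheta)\le C$. The Cauchy--Schwarz inequality gives the claim.

In general we may assume $\K(\mu_s)<\infty$. Adding a small multiple of arc length to $\mu_s$ makes it spread, and by Jensen's inequality does not increase $\K(\mu_s)$. Let the multiple tend to zero, and use that $\K$ is a supremum of continuous functions of $\mu$.
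\end{proof}

For a solution $u$ of (\ref{phase}) put $\Lambda=\frac12\int_s^tV\cdot u$. As in (\ref{mobius}), any two solutions satisfy
\begin{equation}\label{pairs}
|u(t)-u'(t)|^2=e^{\Lambda+\Lambda'+O(I)}|u(s)-u'(s)|^2,\qquad\text{and}\quad\int\Lambda\,d\mu_s=O(I).
\end{equation}

\begin{lemma}\label{LemDispl}
There is a pair $(\beta,p)$ with $\Lambda=-\log Z_\beta(u(s))+O(I)$ for all solutions. Moreover,
\[
\int|e^{-i\sigma t}u(t)-e^{-i\sigma s}u(s)|^2\,d\mu_s\le C(\K(\mu_s)+I).
\]
\end{lemma}

\begin{proof}
By the intermediate value theorem, the circle map $u(s)\mapsto u(t)$ sends some antipodal pair $\pm p$ to an antipodal pair $\pm p'$. By (\ref{pairs}), the values of $\Lambda$ at $\pm p$ are $\pm\beta+O(I)$ for some $\beta$. Let $\vartheta$ be the angle from $p$ to $u(s)$ and $\vartheta'$ the angle from $p'$ to $u(t)$. They have the same sign, and (\ref{pairs}) gives
\[
\sin\tfrac{\vartheta'}2=e^{(\Lambda+\beta)/2+O(I)}\sin\tfrac\vartheta2,\qquad
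\cos\tfrac{\vartheta'}2=e^{(\Lambda-\beta)/2+O(I)}\cos\tfrac\vartheta2 .
\]
Adding the squares proves the first claim. We also get $\cos\frac{\vartheta'-\vartheta}2=e^{\Lambda/2+O(I)}Z_{\beta/2}$. Since $\theta^2/8\le-\log\cos(\theta/2)$, it follows that
\[
\tfrac18\int(\vartheta'-\vartheta)^2\,d\mu_s\le K(\beta/2,p)+CI\le\K(\mu_s)+CI .
\]
Finally, $\phi(t)-\phi(s)-\sigma(t-s)$ differs from $\vartheta'-\vartheta$ by a constant, and its integral is $O(I)$ by (\ref{phase}). So it equals $\vartheta'-\vartheta$ minus its average, plus a constant $\alpha$ with $m|\alpha|\le CI$. Now use $|e^{i\alpha}-1|^2\le2|\alpha|$.
\end{proof}

\begin{lemma}\label{LemSpread}
Suppose that $\mu_0$ is spread, or consists of two distinct atoms of equal mass. Then $\K(\mu_0)<\infty$. If $I$ is finite on $[0,\infty)$, then $\K(\mu_t)\le C'|U(t)|^2$ for all $t$.
\end{lemma}

\begin{proof}
For two equal atoms, maximizing over $\zeta$ gives $\K=-\frac m2\log(1-|U|^2/m^2)$. So $\K(\mu_0)<\infty$ in both cases, and $\K(\mu_t)$ is bounded by Lemma \ref{LemEvol}. This settles the case of two atoms.

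Let $\mu_0$ be spread, and take $s=0$ in Lemma \ref{LemDispl}. Then $K(\beta,p)=O(I)$, so $\beta$ and $\Lambda$ are bounded. By (\ref{pairs}), the maps $u(0)\mapsto u(t)$ are uniformly bi-Lipschitz. Hence $\int\sin^2\vartheta\,d\mu_t\ge c'$ for all $p$ and $t$. By (\ref{dK}), $\partial_\beta K\le|U|-\frac12c'(1-e^{-2\beta})$ for $\beta\ge0$. This gives $\K\le C'|U|^2$ when $|U|$ is small, and boundedness of $\K$ gives it otherwise.
\end{proof}

For upper bounds on $\K$, put $\chi=\sin^2\frac\vartheta2=|u-p|^2/4$, and let
\[
H(\chi'|\chi)=\chi'\log\frac{\chi'}\chi+(1-\chi')\log\frac{1-\chi'}{1-\chi}\le\frac{(\chi'-\chi)^2}{\chi(1-\chi)} .
\]
Concavity of the logarithm gives $-\log Z_\beta\le\beta(1-2\chi')+H(\chi'|\chi)$ for every $\chi'\in[0,1]$. Thus
\begin{equation}\label{gibbs}
K(\beta,p)\le\int H(\chi'|\chi)\qquad\text{whenever}\quad\int(1-2\chi')=0 .
\end{equation}
The next lemma is where the factor $\sqrt n$ arises.

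\begin{lemma}\label{LemDiscrete}
Let $u_k,u_k^*$ be finitely many unit vectors with $\sum u_k^*=0$ and $d^2:=\sum|u_k-u_k^*|^2\le1/25$. Let $\mu$ give mass $1/n$ to each $u_k$. Then $\K(\mu)\le\min(18d^2/n,\,|U|)$.
\end{lemma}

\begin{proof}
Fix $p$, and let $s_k=\pm1$ be the sign of $u_k\cdot p$. Put $g_k=|u_k-s_kp|^2/4\le\frac12$, so that $u_k\cdot p=s_k(1-2g_k)$. Let $G_\pm$ be the sum of the $g_k$ with $s_k=\pm1$, and let $j=\frac12\sum s_k$. By symmetry assume $G_+\ge G_-$. Define $G^*_\pm$ in the same way from the $u_k^*$, with the same signs $s_k$. Then
\[
\Delta:=\tfrac n2U\cdot p=j-G_++G_-,\qquad j=G_+^*-G_-^*,\qquad \big|\sqrt{G_\pm}-\sqrt{G^*_\pm}\big|\le d/2 .
\]
We claim that $|\Delta|\le\min(G_+,3d\sqrt{G_+})$. If $G_+\ge9d^2$, this follows from $|\Delta|\le2d\sqrt{G_+}+d^2/2$. If $G_+<9d^2$, then $G^*_\pm<\frac12$. Since $2j$ is an integer, $j=0$, and $|\Delta|\le G_+$.

Multiply each $g_k$ with $s_k=1$ by $1+\Delta/G_+\in[0,2]$, or by $1$ if $G_+=0$. This produces an admissible $\chi'$ in (\ref{gibbs}). Therefore $nK\le2\Delta^2/G_+\le\min(18d^2,2|\Delta|)$.
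\end{proof}

\section{A Lyapunov Function for the Swarm}\label{SecLyap}

We return to the swarm of Section \ref{SecCoord}, for $t\le t^*$.

\subsection{The transverse variables}

\begin{lemma}\label{LemEnergy}
There is a function $\mathcal G(t)$ with $cN^2\le\mathcal G\le CN^2$ and
\[
\dot{\mathcal G}\le-cN^2+V\cdot(U_++U_-)+C\ee^2 .
\]
\end{lemma}

\begin{proof}
Write the system $\dot y=By-\frac12JW$, $\dot W=-i\sigma W$ as $\dot Y=\mathsf MY$ in $\mathbb R^5$. It has no nonzero solution with $\varrho\equiv0$. Indeed, $\dot\xi=\re\dot w$ gives $\im w=0$, and then $\re w=-\frac\sigma4\im W$. Differentiating this gives $\re W=0$, so $Y=0$. By this observability there is a vector $L$ for which $Y\mapsto\mathsf MY-\varrho L$ is Hurwitz. The Lyapunov equation of this map gives a matrix $Q>0$ with $2Y\cdot Q\mathsf MY\le-2|Y|^2+C\varrho^2$.

Now let $Y=(y,\hat V\bar u)$. Since $\frac d{dt}\hat V=-\hat X+a\av{\hat\rho\hat v}$, we have $\dot Y=\mathsf MY+O(\ee+\|\varrho\|+N^2)$. Using also (\ref{passive}),
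\begin{align*}
\tfrac d{dt}\av{Y\cdot QY}&\le-\|Y\|^2+C(\|\varrho\|^2+\ee^2+N^4),\\
\tfrac d{dt}\|y\|^2&\le-\tfrac a2\|\varrho\|^2+V\cdot(U_++U_--\hat X)+CN(N^2+\ee^2),\\
\tfrac d{dt}\nu^2&\le-\lambda\nu^2+C(|\hat V|^2+\ee^2).
\end{align*}
Take $\mathcal G=\|y\|^2+\gamma\av{Y\cdot QY}+\gamma^2\nu^2$ with $\gamma$ small. The remaining errors are absorbed using $|\hat X|\le\ee$ and (\ref{sizes}).
\end{proof}

\subsection{The moments and the center of mass}
Let $S_\sigma V=\frac12(m_\sigma V-q_\sigma\bar V)$. This is a symmetric map of the plane with eigenvalues $\frac12(m_\sigma\mp|q_\sigma|)\ge0$. By (\ref{coords}), up to errors $O(N^2+\ee)$,
\begin{equation}\label{moments}
\begin{gathered}
\dot U_\sigma=i\sigma U_\sigma-\tfrac12S_\sigma V,\qquad \dot P_\sigma=(B+i\sigma)P_\sigma-\tfrac12\av{uJ(V\bar u)}_\sigma,\\
V=\hat V(\Xi)+\hat X(\Xi).
\end{gathered}
\end{equation}
The term $\hat X=O(\ee)$ is inserted for convenience. The coefficients depend only on $m_\pm$ and $q_\pm$, affinely, and $\dot q_\sigma=2i\sigma q_\sigma+O(N+\ee)$.

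By a \emph{frozen system} we mean (\ref{moments}) with no errors and with $q_\sigma(t)=e^{2i\sigma t}q_\sigma(0)$, where $m_++m_-=1$ and $|q_\sigma|\le m_\sigma$. It is linear and $\pi$-periodic. For a function $g$ put $[g]_\sigma=\frac1\pi\int_{-\pi}^0e^{-i\sigma t}g(t)\,dt$.

\begin{lemma}\label{LemFrozen}
Let $\Xi$ be a bounded solution of a frozen system on $(-\infty,0]$. The projection $b_\sigma$ of $e^{-i\sigma t}U_\sigma(t)$ onto $\ker S_\sigma(0)$ is constant, and $\Xi(t-\pi)=-\Xi(t)$. Moreover,
\begin{gather*}
|\Xi|\le C(|b_+|+|b_-|),\qquad |b_\sigma|\le|[U_\sigma]_\sigma|\le C|b_\sigma|,\\
[V]_\sigma\in\ker S_\sigma(0),\qquad b_\sigma\cdot[V]_\sigma\ge c|b_\sigma|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Represent the coefficients by a family of phases $u=e^{i\sigma t}u(0)$ with the given $m_\pm$ and $q_\pm$. Let $y$ be the bounded solution of $\dot y=By-\frac12J(V\bar u)$. Then $P_\sigma=\av{uy}_\sigma$, by uniqueness of bounded solutions. From (\ref{coords}) we compute $\frac d{dt}\hat X=\hat V-V=-\hat X$, so $\hat X=0$ and $V=\hat V$. Similarly $\dot V=a\av{i\sigma u\varrho}$. The proof of Lemma \ref{LemEnergy} now applies with no errors, and shows that $\mathcal G_0=\|y\|^2+\gamma\av{Y\cdot QY}\ge c|\Xi|^2$ satisfies
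\begin{equation}\label{G0}
\dot{\mathcal G}_0\le-c\,\mathcal G_0+V\cdot(U_++U_-).
\end{equation}
The function $\tilde U_\sigma=e^{-i\sigma t}U_\sigma$ has derivative $-\frac12S_\sigma(0)e^{-i\sigma t}V$. So $b_\sigma$ is constant and, with $\dagger$ denoting the pseudo-inverse,
\begin{equation}\label{storage}
V\cdot U_\sigma=b_\sigma\cdot e^{-i\sigma t}V-\tfrac d{dt}\big(\tilde U_\sigma\cdot S_\sigma(0)^\dagger\tilde U_\sigma\big).
\end{equation}
If $b_\pm=0$, then $\mathcal G_0+\sum\tilde U_\sigma\cdot S_\sigma(0)^\dagger\tilde U_\sigma$ decreases at an exponential rate and is bounded on $(-\infty,0]$, so it vanishes. Thus $\Xi$ is determined by $b_\pm$.

The map $\mathcal R\Xi(t)=i\,\Xi(t-\pi/2)$ preserves solutions, because the rotation and the time shift each multiply $q_\pm$ by $-1$. It sends $b_\sigma$ to $\sigma b_\sigma$. Hence $\mathcal R^2\Xi=\Xi$, which is the antiperiodicity. In particular $\tilde U_\sigma$ is $\pi$-periodic, so $S_\sigma(0)[V]_\sigma=0$.

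Finally, $\Xi=\Xi^++\Xi^-$ with $\Xi^\sigma=\frac12(\Xi+\sigma\mathcal R\Xi)$. The solution $\Xi^\sigma$ has the same $b_\sigma$, $[U_\sigma]_\sigma$, and $[V]_\sigma$ as $\Xi$, and has $b_{-\sigma}=0$. Integrating (\ref{G0}) and (\ref{storage}) for $\Xi^\sigma$ over a period gives
\[
c\sup|\Xi^\sigma|^2\le b_\sigma\cdot[V]_\sigma\le C|b_\sigma|\sup|\Xi^\sigma| .
\]
The remaining claims follow, since $b_\sigma$ is a projection of $[U_\sigma]_\sigma$.
\end{proof}

\begin{lemma}\label{LemCenter}
$|R(t)-R(s)|\le C\sup_{[s,t]}(N+\ee)+C\int_s^t(N^2+\ee)$.
\end{lemma}

\begin{proof}
For the frozen system with $q(0)=q$, write $\Xi(\pi)=\mathsf P(q)\Xi(0)$ and $\int_0^\pi V=\mathsf L(q)\Xi(0)$. By Lemma \ref{LemFrozen} it has no nonzero $\pi$-periodic solution. So $\mathsf H=\mathsf L(\mathsf P-\mathrm{Id})^{-1}$ is bounded and Lipschitz on the compact set of parameters.

On an interval $[\tau,\tau+\pi]$, both $|\Xi|$ and $|q_\sigma(t)-e^{2i\sigma(t-\tau)}q_\sigma(\tau)|$ are at most $C\int_\tau^{\tau+\pi}(N+\ee)$. Comparison with the frozen system therefore gives
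\[
\int_\tau^{\tau+\pi}V=\big(\mathsf H(q)\Xi\big)\Big|_\tau^{\tau+\pi}+O\Big(\int_\tau^{\tau+\pi}(N^2+\ee)\Big).
\]
Sum over consecutive intervals and use $\dot R=V$.
\end{proof}

\subsection{The main estimate}
Define
\[
\F=\mathcal G+2\K(\mu^+_t)+2\K(\mu^-_t),\qquad \E(s)=\F(s)^{1/2}+\sup_{t\ge s}\|z-\hat z\|+\int_s^\infty\ee .
\]

\begin{proposition}\label{PropMain}
For $s\le t\le t^*$,
\begin{gather}
\F(t)+c\int_s^tN^2\le\F(s)+C\int_s^t\ee^2,\label{lyap}\\
N(t)+|R(t)-R(s)|+\|e^{-i\sigma t}u(t)-e^{-i\sigma s}u(s)\|\le C\big(\E(s)+\E(s)^2\big).\label{cauchy}
\end{gather}
\end{proposition}

\begin{proof}
Add Lemma \ref{LemEnergy} to twice Lemma \ref{LemEvol} for each class. The terms $V\cdot U_\sigma$ cancel. The error $C|U_\sigma|^{1/2}\|E\|_{C^1}\le C\epsilon_0^{1/2}(N^2+\ee^2)$ is absorbed, which proves (\ref{lyap}). Consequently $N^2$ and $I\le C\int_s^t(N^2+\ee^2)$ are at most $C\E(s)^2$. Lemmas \ref{LemDispl} and \ref{LemCenter} give (\ref{cauchy}).
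\end{proof}

\begin{corollary}\label{CorMain}
\begin{enumerate}
\item $\|\rr(t)-\rr^*(t)\|\le C(\delta+\E(0)+\E(0)^2)$ for $t\le t^*$.
\item If $t^*=\infty$ and $\E(t)\to0$, there is a rotating state $r^\infty$ such that $\|\rr(t)-\rr^\infty(t)\|\le C(\E(t)+\E(t)^2)$.
\item If $t^*=\infty$, $\|z-\hat z\|$ decays exponentially, and each nonzero $\mu_0^\sigma$ is as in Lemma \ref{LemSpread}, then $\E$ decays exponentially.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\hat z=(u,i\sigma u)+O(N)$ and $\|u(0)-u^*\|\le C\delta$, and $\sigma=\sigma^*$ except for outliers. So (\ref{cauchy}) gives (1). In (2), it shows that $R(t)$ and $e^{-i\sigma t}u(t)$ converge at the stated rate. The limit is a rotating state because $U_\pm\to0$.

In (3), $\F(0)<\infty$, so $I$ is finite on $[0,\infty)$. Lemma \ref{LemSpread} gives $\F\le C'(N^2+\ee^2)$. By (\ref{lyap}), a function $\mathcal D=\F+C'e^{-c't}$ with suitable constants satisfies $\mathcal D(t)+c'\int_s^t\mathcal D\le\mathcal D(s)$, so it decays exponentially.
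\end{proof}

\section{Stability of Rotating States of $n$ Agents}\label{SecFinite}

\begin{proof}[Proof of Theorem \ref{ThmFinite}(1)]
Each agent starts within $\sqrt n\,\delta\le c$ of its reference position. So there are no outliers, and $\|z-\hat z\|\le C\delta e^{-\lambda t}$ by (\ref{inlier}). Lemma \ref{LemDiscrete}, with $d^2\le Cn\delta^2$, gives $\F(0)\le C\delta^2$. Thus $\E(0)\le C\delta$, and (\ref{cauchy}) gives $|V|\le C\delta<\epsilon_0$. Hence $t^*=\infty$, and the first estimate is Corollary \ref{CorMain}(1).

By (\ref{cauchy}), Lemma \ref{LemDiscrete} now applies at all times, so $\F\le C(N+\ee)$. Let $\mathcal D=\F+C_1\delta^2e^{-2\lambda t}$ with $C_1$ large. Then (\ref{lyap}) gives $\mathcal D(t)+c\int_s^t\mathcal D^2\le\mathcal D(s)$, so $\mathcal D(t)\le C\delta^2/(1+\delta^2t)$. Since $\E\le C\sqrt{\mathcal D}$, Corollary \ref{CorMain}(2) completes the proof.
\end{proof}

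The obstruction to a larger neighborhood is a pair of slightly unequal clusters.

\begin{lemma}\label{LemClusters}
Let $\Omega$ be split into two sets of masses $m_{1,2}=(1\pm m)/2$, with $m>0$ small. Then (\ref{model}) has a solution $r^\circ$ equal to $c_je^{i\omega t}$ on the $j$-th set, with
\[
c_1=1+O(m),\quad c_2=-1+O(m),\quad 1-\omega=2a^2m^2+O(m^3),\quad R\ne0 .
\]
\end{lemma}

\begin{proof}
Put $\rho_j=1-\omega^2|c_j|^2$ and $d_j=1-\omega^2-ia\omega\rho_j$. The equations are $d_jc_j=R(0)=m_1c_1+m_2c_2$. They have a solution with $R(0)\neq0$ and $c_1>0$ if
\[
(1-\rho_1)|d_1|^2=(1-\rho_2)|d_2|^2>0,\qquad m_1/d_1+m_2/d_2=1 .
\]
Substituting $\rho_1=h$, $\rho_2=-h\xi$, and $\omega^2=1-h^2\zeta$, these conditions become
\begin{gather*}
(1-h)(h^2\zeta^2+a^2\omega^2)=(1+h\xi)(h^2\zeta^2+a^2\omega^2\xi^2),\qquad m_1(1-h)=m_2\xi(1+h\xi),\\
\zeta\big(m_1(1-h)+m_2(1+h\xi)\big)=(1-h)(h^2\zeta^2+a^2\omega^2).
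\end{gather*}
At $h=0$ they have the solution $(\xi,m,\zeta)=(1,0,a^2)$, with a nonsingular triangular Jacobian. The implicit function theorem gives $\xi=1-h+O(h^2)$ and $m=h/2+O(h^2)$. The lemma follows on solving for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFinite}(2) and (3)]
Take clusters of $n_1=\lfloor n/2\rfloor+1$ and $n-n_1$ agents in Lemma \ref{LemClusters}. To define $r^*$, place the second cluster at $-1$. Place the first at $e^{\pm i\theta}$ in equal numbers, with one agent at $1$ if $n_1$ is odd. The phases sum to zero for some $\theta=O(n^{-1/2})$. Since $|\dot R|$ is a nonzero constant for $r^\circ$, this proves (3). Since $\omega\ne1$, it also gives $\delta_n(1)\le C/\sqrt n$ for large $n$.

The lower bound in (2) follows from (1), because $\|g\|\le\max|g_k|\le\sqrt n\|g\|$. As $\delta_n(\epsilon)\le\min(\epsilon,\delta_n(1))$, it remains to prove the upper bound for large $n$ and small $\epsilon$.

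Write $n=2n'+j$ with $j\in\{2,3\}$. Let $r^*$ have $j$ agents at $i$ times the $j$-th roots of unity, a group $A$ of $n'$ agents at $e^{i\theta_k}$ with $\theta_k=(-1)^k/\sqrt n$, and a group $A'$ at $-e^{i\theta_k}$. Perturb it by multiplying the angles in $A$ by $1+\eta$, where $0<\eta\le c$, keeping $\dot r=ir$. Each agent is displaced by at most $2\eta/\sqrt n$. So (1) applies, and $I\le C\eta^2/n$ on $[0,\infty)$. Since $|R(0)|\le C\eta/n$, Lemma \ref{LemShadow} gives $u_k(0)=r_k(0)+O(\eta/n)$. Consider the dispersion of a group $G$,
\[
\mathcal D_G=\frac1n\sum_{k,l\in G}|u_k-u_l|^2=\frac2n\Big(n'^2-\Big|\sum_{k\in G}u_k\Big|^2\Big).
\]
At time $0$ both dispersions are $O(1)$, and $\mathcal D_A-\mathcal D_{A'}\ge c\eta$ for large $n$.

Suppose that all agents remain within $\epsilon$ of $\rr^*$, and put $\epsilon'=\epsilon+\eta/\sqrt n$. Take one agent from each group and the agent at $i$. Their mutual distances exceed $1$, and change by $O(\epsilon')$ between time $0$ and any large time. By (\ref{pairs}), $\Lambda=O(\epsilon')$ for each of the three, and hence for all agents of both groups. By (\ref{pairs}) again, each dispersion changes by $O(\epsilon')$.

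In the limit $t\to\infty$ all phases sum to zero, and the $j$ extra phases sum to $O(\epsilon)$. So $\mathcal D_A-\mathcal D_{A'}=O(\epsilon)$ in the limit. Thus $c\eta\le C\epsilon'$, and $\eta\le C_1\epsilon$ for large $n$. The choice $\eta=2C_1\epsilon$ proves $\delta_n(\epsilon)\le C\epsilon/\sqrt n$.
\end{proof}

\section{Stability of the Set of Rotating States}\label{SecUniform}

When $\delta$ is small but independent of $n$, the function $\F$ may be infinite. A different argument is needed to keep $N$ small.

\begin{proposition}\label{PropUniform}
For every $\epsilon>0$ there is $\delta_1>0$, depending only on $\epsilon$ and $a$, such that $\delta\le\delta_1$ implies $t^*=\infty$ and $N\le\epsilon$ for all $t$.
\end{proposition}

\begin{proof}
We have $|V|+N\le C(\sup|\Xi|+\delta)$. So it suffices to rule out a sequence of swarms with $\delta\to0$ in which $|\Xi|$ reaches a fixed positive level during $[0,t^*]$. We omit the index of the sequence, to which $o(\cdot)$ refers, and pass to subsequences freely. Assume that $m_\pm$ converge. Choose $\eta\to0$ so slowly that $\delta=o(\eta)$, and that $m_\sigma=o(\eta)$ if $m_\sigma\to0$. Let $t_1$ be the first time at which $|\Xi|=\eta$. On $[0,t_1]$ we have $N+|V|=O(\eta)$ and $\ee=o(\eta)$.

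\emph{Step 1: one class is close to two antipodal clusters.}
Extend $\Xi$ by zero to negative times. For any choice of $\tau\in[0,t_1]$, a subsequence of $\Xi(\tau+\cdot)/\eta$ converges locally uniformly on $(-\infty,0]$ to a bounded solution of a frozen system, by (\ref{moments}). The limit is zero if $\tau$ stays bounded, since $\Xi(0)=o(\eta)$.

Let $\mathsf U_\sigma(\tau)=|[U_\sigma(\tau+\cdot)]_\sigma|$. Lemma \ref{LemFrozen} at $\tau=t_1$ gives a sign $\sigma$ with $\mathsf U_\sigma(t_1)\ge c\eta$. In particular $m_\sigma\not\to0$. Fix a small $\gamma>0$, and let $t_0$ be the last time before $t_1$ at which $\mathsf U_\sigma=\gamma\eta$. Then $t_0\to\infty$. For $\tau\in[t_0,t_1]$ every limit has $b_\sigma\ne0$, so its $S_\sigma$ has a one-dimensional kernel.

Write $q_\sigma=|q_\sigma|p^2$ with $p=e^{i\psi}$ continuous, let $\vartheta$ be the angle from $p$ to $u$, and put
\[
\kappa^2=\av{\sin^2\vartheta}_\sigma=\tfrac12(m_\sigma-|q_\sigma|),\qquad b=\av{\cos\vartheta}_\sigma,\qquad V\bar p=V_1+iV_2 .
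\]
In the limit the kernel is spanned by $p$. After changing the sign of $p$ if necessary, Lemma \ref{LemFrozen} gives, uniformly in $\tau\in[t_0,t_1]$,
\begin{equation}\label{aligned}
\kappa=o(1),\quad c\,\mathsf U_\sigma\le b\le2\mathsf U_\sigma,\quad g:=\int_{\tau-\pi}^\tau V_1\ge c\gamma\eta,\quad\int_{\tau-\pi}^\tau V_2=o(\eta).
\end{equation}
Thus $b(t_0)\le2\gamma\eta$ and $b(t_1)\ge c\eta$. For small $\gamma$, this contradicts the next step.

\emph{Step 2: $b(t_1)\le b(t_0)+o(\eta)$.}
By (\ref{phase}), $\dot\phi-\sigma=\frac12(V_1\sin\vartheta-V_2\cos\vartheta)+O(\eta^2)$. We have $\av{\sin2\vartheta}_\sigma=0$, and $\av{\sin\vartheta}_\sigma$ and $b$ are $O(\eta)$. Differentiating the first identity gives
\[
|q_\sigma|(\dot\psi-\sigma)=\av{(1-2\sin^2\vartheta)(\dot\phi-\sigma)}_\sigma=O(\eta^2+\eta\kappa^2).
\]
It follows that $\kappa$ is $O(\eta)$-Lipschitz, and that
\begin{equation}\label{bdot}
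\dot b=-\tfrac12\kappa^2V_1+O(\kappa\eta^2+\eta^3).
\end{equation}
Call a time \emph{wide} if $\kappa\ge\eta^{2/3}$ at that time. By (\ref{aligned}) and (\ref{bdot}), $b(\tau)<b(\tau-\pi)$ whenever $\tau$ or $\tau-\pi$ is wide.

For the other times we use the mass $m'$ of the agents in the class with $\cos\vartheta>0$. By (\ref{aligned}), every phase satisfies $\vartheta(\tau)-\vartheta(\tau-\pi)=\frac12g\sin\vartheta+o(\eta)$. So no agent enters this half circle, and $m'(\tau)\le m'(\tau-\pi)$ for all $\tau\in[t_0,t_1]$. Moreover,
\[
|b-(2m'-m_\sigma)|\le\av{1-|\cos\vartheta|}_\sigma\le\kappa^2 .
\]
Consider the times $t_1-j\pi$ in $[t_0,t_1]$. If all are wide, $b$ decreases along them. Otherwise $b$ decreases up to the first one that is not wide and after the last such one, and between these two it increases by at most $2\eta^{4/3}$. On the leftover interval of length less than $\pi$, it changes by $o(\eta)$, by (\ref{bdot}).
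\end{proof}

From now on $\delta_0$ is so small that $t^*=\infty$.

\begin{proof}[Proof of Theorem \ref{ThmUniform}(1)]
Take for $\Omega$ a coupling of $f_0$ with a nearby element of $\M$. Add to each $\mu^\sigma_t$ an atom of mass $|U_\sigma|$ at $-U_\sigma/|U_\sigma|$, and normalize the total mass. This defines an element of $\M$ centered at $R(t)$, and shows that
\begin{equation}\label{distM}
W_2(f_t,\M)\le C\big(\|z-\hat z\|+\sqrt{N+\ee}\,\big).
\end{equation}
Now apply Proposition \ref{PropUniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUniform}(2)]
There are no outliers, and each nonempty class has at least two agents. If all shadows are distinct, Corollary \ref{CorMain} gives exponential convergence. If two agents $k\ne l$ share a shadow, then $|z_k-z_l|\le C\delta_0e^{-\lambda t}$ for all $t$. This inequality defines a relatively closed set $\mathcal Z$ of initial conditions, and we show that $\mathcal Z$ is null.

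Suppose that two points of $\mathcal Z$ differ only in agent $k$, by $h$ times the vector $(iu_k^*,-\sigma u_k^*)$ tangent to $\Gamma_\sigma$. Mark the second solution by a prime. Let $\Delta$ be the difference between the $(\phi,y)$-coordinates of $z_k$ and $z_l$. It satisfies
\[
\dot\Delta=(\mathrm{diag}(0,B)+\mathsf E)\Delta,
\]
where $\mathsf E=O(\epsilon_0)$ is a Lipschitz function of $(z_k,z_l,V)$. By (\ref{monotone}), $\sum_j|z_j-z'_j|^2\le Ch^2e^{C\epsilon_0t}$, so $|\mathsf E-\mathsf E'|\le C|h|e^{\lambda t/2}$. Hence $D=\Delta-\Delta'$ satisfies
\[
\dot D=\mathrm{diag}(0,B)D+O(\epsilon_0|D|+\delta_0|h|e^{-\lambda t/2}),\qquad D(0)=(h,0)+O(\delta_0|h|).
\]
The quantity $D_*=\sup e^{\lambda t/2}|D|$ is finite. Integrating the $\phi$-component from $\infty$ and the $y$-component from $0$ gives $D_*\le C\epsilon_0D_*+C\delta_0|h|$. Thus $|h|\le C\delta_0|h|$, and $h=0$. Each line in this direction therefore meets $\mathcal Z$ at most once, and Fubini's theorem applies.
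\end{proof}

\section{Stability of Rotating States for Densities}\label{SecKinetic}

An outlier may stay away from both tubes for a long time. We first show that few do. For a solution of (\ref{single}) starting at $z$, let $T(z)$ be its time of entrance into $\T_+\cup\T_-$, and let $u(z)$ be the initial phase of its shadow.

\begin{lemma}\label{LemEscape}
There is $\alpha=\alpha(a)>0$ such that, for every $V$ with $|V|\le\epsilon_0$ and every unit vector $p$,
\[
\int_{\mathbb R^4}\big(e^{\alpha T(z)}+|u(z)-p|^{-\alpha}\big)e^{-C|z|^2}\,dz\le C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the equation with $V=0$.}
The angular momentum $\ell=\im(\bar xv)$ satisfies $\dot\ell=a\rho\ell$. As in \cite[Theorem 1.3]{KMP}, $|z|^2-\log\ell^2$ has derivative $-2a\rho^2$, so every orbit with $\ell\ne0$ tends to $\Gamma_+$ or $\Gamma_-$. An orbit with $\ell=0$ moves on a line and solves Rayleigh's equation. By Li\'enard's theorem \cite[Theorem 4.6]{Ver}, that equation has a unique cycle, which is stable and attracts all nonzero orbits. Let $\Sigma$ be the union of these cycles over all lines.

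On a cycle $\oint\rho=\oint\rho^2>0$, because $\frac d{dt}|z|^2=2a(\rho-\rho^2)$. So the monodromy matrix $\mathsf P$ at a point $z\in\Sigma$ multiplies $d\ell$ by some $\Theta>1$. The space $\ker d\ell$ is spanned by the phase plane of the line and by $iz$, and $\mathsf P$ has spectral radius $1$ on it. Hence
\[
|\mathsf P^j\zeta|\le C\Theta^j|d\ell(\zeta)|+Cj^2|\zeta| .
\]
For small $\gamma$ and a large multiple $\tau$ of the period, the time-$\tau$ map therefore sends the cones $\{|d\ell(\zeta)|\ge\gamma|\zeta|\}$ strictly into themselves, and expands their vectors by a factor greater than $2$. Both properties persist for $|V|\le\epsilon_0$ in a $2d$-neighborhood of $\Sigma$, for some $d>0$.

\emph{Step 2: the set $\{z\in\B:T(z)>t\}$ has volume at most $Ce^{-ct}$.}
Let $\mathcal N$ be an open neighborhood of $\Sigma$, within distance $d$ of it, on which $|\ell|\le\gamma d/2$. Along a curve tangent to the cones, $\ell$ is monotone with slope at least $\gamma$. If the endpoints lie in $\mathcal N$, the curve has length at most $d$, and so stays in the $2d$-neighborhood. By induction, on a segment tangent to the cones, the points that are in $\mathcal N$ at times $0,\tau,\dots,j\tau$ lie in a subsegment of length $2^{-j}d$. By Fubini's theorem, the points that remain in $\mathcal N$ for a time $t$ have volume at most $Ce^{-ct}$.

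The origin is a source for $V=0$. Choose a small open ellipsoid $\mathcal O$ about it, inside which the divergence $a(2-4|v|^2)$ is at least $a$, and on whose boundary the field points outward for $|V|\le\epsilon_0$. By Step 1 and compactness, there are $\ell_0,t_1,t_2>0$ such that, for small $\epsilon_0$:
\begin{itemize}
\item points of $\B\setminus\mathcal O$ with $|\ell|\le\ell_0$ lie in $\mathcal N$ after time $t_1$;
\item points of $\B$ with $|\ell|\ge\ell_0$ lie in a tube after time $t_2$.
\end{itemize}
Suppose $T(z)>t$, and let $j\le t$ be the first integer time at which the orbit is outside $\mathcal O$. Then the orbit is in $\mathcal N$ during $[j+t_1,t-t_2]$. Such points $z$ have volume at most $Ce^{-aj}e^{-c(t-j)}$. The points with no such $j$ have volume at most $Ce^{-at}$. Now sum over $j$.

\emph{Step 3: the set $\{z\in\B:|u(z)-p|\le\eta\}$ has volume at most $C\eta^c$.}
Consider the points of this set that lie in $\T_\sigma$ at time $t_0$. By Lemma \ref{LemShadow}, their phases at time $t_0+t$ lie in an arc of length $C(e^{-\lambda t}+\eta e^{\lambda(t_0+t)/4})$. Take $e^{-\lambda t}=\eta$. By Lemma \ref{LemShadow}(1), at time $t_0$ these points occupy a length at most $Ce^{\lambda t_0/4}\eta^{1/2}$ of each circle $\{y=\mathrm{const}\}$. Their initial volume is therefore at most $Ce^{Ct_0}\eta^{1/2}$. Take $t_0=c\log(1/\eta)$ and use Step 2 for the other points.

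\emph{Step 4.}
Steps 2 and 3 prove the lemma for the integral over $\B$. They apply equally from any starting time $j$, with the phase of the shadow taken at time $j$. For general $z$, let $j$ be the first integer time at which the orbit is in $\B$. By (\ref{absorb}), $j\le C(1+|z|)$, and the time-$j$ map has Jacobian at least $e^{-C(1+|z|^2)}$. By Lemma \ref{LemShadow}(1), restarting at time $j$ costs a factor at most $Ce^{Cj}$ in the integrand. If the constant in the weight is large, the points with a given $j$ thus contribute at most $Ce^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKinetic}]
(1) Apply Lemma \ref{LemEscape} with the mean velocity $V$ of the swarm. Almost every agent enters a tube, so $\|z-\hat z\|\to0$ by dominated convergence. The measures $\mu_0^\pm$ have no atoms, so $\F(0)<\infty$. By (\ref{lyap}), $\int_0^tN^2=o(t)$. Hence $N\to0$ along a sequence of times tending to infinity. Now (\ref{distM}) and Theorem \ref{ThmUniform}(1) give $W_2(f_t,\M)\to0$.

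\medskip
(2) The data are bounded, so $\av{e^{\alpha T}}<\infty$. Since $|z-\hat z|\le C'\min(1,e^{-\lambda(t-T)})$, the norm $\|z-\hat z\|$ decays exponentially. Corollary \ref{CorMain} gives the convergence.

Put $\Delta=\delta\sqrt{\log M}$ and assume $\Delta\le1$. By Corollary \ref{CorMain}(1), it remains to show that $\E(0)\le C\Delta$. Half of the mass starts within $2\delta$ of two circles in $\mathbb R^4$, so $M\ge c\delta^{-3}$. Let $G$ be either $T$ or $\log(2/|u(0)-p|)$. By Lemma \ref{LemEscape}, $g=\alpha G-C|z(0)|^2$ satisfies $\av{e^g}\le CM$. Let $0\le\varpi\le4$ be a weight with $\av\varpi\le C\delta^2$. Then also $\av{\varpi|z(0)|^2}\le C\delta^2$. The inequality $g\le L+e^{g-L}$, with $L=\log(M/\delta^2)$, gives
\begin{equation}\label{weight}
\av{\varpi G}\le C\Delta^2 .
\end{equation}
For an outlier, $\int_0^\infty|z-\hat z|\,dt\le C(1+T+|z(0)|^2)$ by (\ref{absorb}). Together with (\ref{inlier}) and (\ref{weight}), this gives $\int_0^\infty\ee\le C(\delta+\Delta^2)$.

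To bound $\K(\mu_0^\sigma)$, fix $p$. Since $\sigma=\sigma^*$ except for outliers, $|\av{u^*\cdot p}_\sigma|\le C\delta^2$. Suppose this integral is positive; the other case is symmetric. As $f_0$ has no atoms, we can make the integral zero by replacing $u^*$ with $-p$ on a subset of $\{u^*\cdot p\ge-\frac12\}$ of mass at most $C\delta^2$. Call the result $u'$, and use $\chi'=|u'-p|^2/4$ in (\ref{gibbs}). The inequality $\theta\log\theta-\theta+1\le C(\sqrt\theta-1)^2(1+\log_+\theta)$ gives
\[
H(\chi'|\chi)\le C|u(0)-u'|^2\Big(1+\log\frac2{|u(0)-p|}+\log\frac2{|u(0)+p|}\Big).
\]
By (\ref{weight}) with $\varpi=|u(0)-u'|^2$ on the class, $\K(\mu_0^\sigma)\le C\Delta^2$. Hence $\E(0)\le C\Delta$.

\medskip
(3) Let $r^*$ consist of two clusters of mass $\frac12$ at $\pm e^{it}$. With suitable labels, the solution $r^\circ$ of Lemma \ref{LemClusters} satisfies $\|\rr^\circ(0)-\rr^*(0)\|\le C\sqrt m$. Define $\rr(0)$ by spreading each cluster of $\rr^\circ(0)$ uniformly over a ball of radius $\eta=e^{-C_1/m}$ in $\mathbb R^4$. Then $\delta^2\le Cm$ and $\log M\le CC_1/m$.

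As long as $\sup|z-z^\circ|\le m$, we have $|\rho|\le Cm$ in both swarms. By (\ref{monotone}), the diameters of the two clusters and $\|z-z^\circ\|$ are then at most $C\eta e^{Cmt}$, and hence so is $\sup|z-z^\circ|$. For large $C_1$, the bound $\sup|z-z^\circ|\le m$ therefore persists until the time $\pi/(2(1-\omega))\le C/m^2$. At that time $r^\circ$ lags $r^*$ by a quarter turn. Every velocity of $r$ is then at distance $\sqrt2+O(m)$ from both velocities of $r^*$, so $W_2(f_t,f_t^*)\ge1$.
\end{proof}

\end{document}
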